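\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Super-Exponential Merging of Vorticity Level Sets]
{Super-Exponential Merging of Vorticity Level Sets \\ for the 2D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth solutions to the 2D Euler equations on a disc for which two level sets of the vorticity merge faster than $e^{-t^{4/3}}$ along an arbitrarily large part of a diameter. All $W^{s,p}$ norms of these solutions with $sp>1$ grow double-exponentially.
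\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This note concerns the speed with which an ideal planar fluid can press two level sets of its vorticity together along a whole curve. We show that this can happen super-exponentially fast.

We work on the disc $D:=B_1(e_2)$, where $e_2=(0,1)$, and write the Euler equations as
\begin{equation} \label{1.1}
\omega_t+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta_D)^{-1}\omega,\qquad \omega(\cdot,0)=\omega_0 .
\end{equation}
Here $\Delta_D$ is the Dirichlet Laplacian and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, so $\omega=-\nabla\times u$ and $u$ is tangent to $\partial D$.

Smooth data give rise to global smooth solutions \cite{Hol,Wol}, whose gradients grow at most double-exponentially. Kiselev and \v Sver\'ak \cite{KS} proved that such growth occurs on the disc, by a mechanism related to the singular steady state of Bahouri and Chemin \cite{BC}. Their result was carried over to other symmetric domains by Xu \cite{Xu} and to the sphere by Cao, Fan, and Qin \cite{CFQ}. Zlato\v s \cite{ZlaMax} proved it on the half-plane, and identified $\frac2\pi\|\omega_0\|_{L^\infty}$ as the largest possible limit of $t^{-1}\ln\ln\|\nabla\omega(\cdot,t)\|_{L^\infty}$ there and on other smooth domains with a symmetry axis crossing the boundary. Recently, Chen and Zhang \cite{CZ} obtained double-exponential growth on $\bbR^2$ for a solution with infinite energy and unbounded velocity. We also mention Denisov's patches \cite{Den}, which approach each other double-exponentially at one point under a regular external strain.

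None of these results is about merging along a fixed curve, where much less is known. C\'ordoba and Fefferman \cite{CF} showed that the thickness of a front between two level curves decays at most exponentially if the front is semi-uniform, that is, if the thickness stays comparable at all its points. In the other direction, Zlato\v s \cite{ZlaMerge} proved that for each $A\ge1$ there is a smooth solution on $D$ whose level sets $\{\omega=0\}$ and $\{\omega=1\}$ are $e^{-At}$-close along a short segment, up to a set of heights of measure $2e^{-At}$. He also derived super-exponential rates from an additional, unproved, lower bound on the size of the region near the origin where $\omega=1$. To our knowledge, the exponential rate has remained the best unconditional one.

Our main result removes the exponential barrier, and it also allows the segment to be nearly the whole diameter. Note that $\frac{\sqrt{17}}3>1.37$.

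\begin{theorem} \label{T.1.1}
Let $1<\gamma<\frac{\sqrt{17}}3$, $A\ge1$, and $\delta\in(0,2)$. There is $\omega_0\in C^\infty(\overline D)$ with $\|\omega_0\|_{L^\infty}=1$ such that for each $t\ge0$, the solution to \eqref{1.1} vanishes on $\{0\}\times(0,2)$, while
\[
\Big|\Big\{\beta\in(0,\delta)\,:\,\omega(\alpha,\beta,t)=1\text{ for some }\alpha\in\big(0,e^{-A(1+t)^\gamma}\big)\Big\}\Big|\ \ge\ \delta-2e^{-A(1+t)^\gamma}.
\]
\end{theorem}

{\it Remark.} This contains Theorem 1.1 of \cite{ZlaMerge}. We do not reach a double-exponential rate along a fixed segment, and whether that is possible on $D$ remains open.
\smallskip

Along shrinking segments our solutions do merge double-exponentially, which gives the following. In \cite{ZlaMerge}, exponential growth of these norms was obtained for $sp>1$, and double-exponential growth was deduced from \cite{KS} for $sp>2$.

\begin{theorem} \label{T.1.2}
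The solutions constructed in the proof of Theorem \ref{T.1.1} satisfy
\[
\liminf_{t\to\infty}\frac{\ln\ln\|\omega(\cdot,t)\|_{W^{s,p}(D)}}t\ge\frac2\pi
\]
for all $p\in[1,\infty)$ and $s>\frac1p$.
\end{theorem}

So these norms all grow at least at the rate which, by \cite{ZlaMax}, is maximal for the Lipschitz norm.

We use the hyperbolic flow scenario of \cite{KS}. As in \cite{ZlaMerge}, we follow a tiny region at the origin while it is stretched along the vertical axis, and then use the conservation of its area. It was observed in \cite{ZlaMerge} that the stretching is faster if the vorticity near the origin is not swept to small scales too quickly. The obstacle is that fluid expelled from the origin travels around the half-disc and returns, and it can then speed up the sweeping.

We add two ingredients. First, because $\omega$ has one sign on the half-disc, the returning fluid can drift towards the boundary at only half of the maximal double-exponential rate. This confines its influence to relatively large scales (Lemma \ref{L.3.2}). Second, we let $\omega_0$ rise slowly from $0$ to $1$ along the boundary and track all the intermediate values. Those that are large enough are swept at rates unaffected by the returning fluid, and they drive the stretching (Lemma \ref{L.3.3}).

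Section \ref{S2} contains the velocity estimates. Theorems \ref{T.1.1} and \ref{T.1.2} are proved in Sections \ref{S3} and \ref{S4}, respectively.

\section{Some Estimates on the Velocity} \label{S2}

Let $D^+:=D\cap\{x_1>0\}$. All our solutions will be smooth on $\overline D$, odd in $x_1$, and will satisfy $0\le\omega\le1$ on $D^+$. These properties are preserved by \eqref{1.1}, and oddness makes $\omega$ vanish on the vertical diameter. The flow maps are measure-preserving homeomorphisms of $\overline{D^+}$ that fix $0$ and $2e_2$ and preserve both the half-circle and the diameter. We call their trajectories {\it particles}; $\omega$ is constant along each of them. We will also use the standard fact that $u(\cdot,t)$ is log-Lipschitz, uniformly in $t$.

To simplify constants we change the unit of time: from now on, $t$ stands for the physical time $\frac\pi2t$. Particles thus move with velocity $\frac\pi2u$, and a prime denotes the time derivative along a particle.

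Define the bipolar coordinates $(\xi,\theta)$ of $x=x_1+ix_2$ by
\[
\frac x{2+ix}=e^{-\xi+i\theta}.
\]
They map $D^+$ conformally (reversing orientation) onto the strip $\Sigma:=\bbR\times(0,\frac\pi2)$. The half-circle becomes $\{\theta=0\}$, the diameter becomes $\{\theta=\frac\pi2\}$, and $0$ and $2e_2$ correspond to $\xi=\infty$ and $\xi=-\infty$. We view functions on $D^+$ also as functions of $(\xi,\theta)$. A direct computation gives
\begin{equation} \label{2.1}
dx=J\,d\xi\,d\theta,\qquad J(\xi,\theta):=(\cosh\xi+\sin\theta)^{-2},\qquad \frac2{1+e^\xi}\le|x|\le2e^{-\xi}.
\end{equation}

The Dirichlet Green's function of $\Sigma$ at the points $(\xi,\theta),(\eta,\varphi)$ is $\frac2\pi G(\xi-\eta,\theta,\varphi)$, where
\begin{equation} \label{2.2}
G(y,\theta,\varphi):=\sum_{n\ge1}\frac{e^{-2n|y|}}{2n}\sin2n\theta\,\sin2n\varphi=\frac18\ln\frac{N_+}{N_-},\qquad N_\pm:=\sinh^2y+\sin^2(\theta\pm\varphi).
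\end{equation}
The stream function $(-\Delta_D)^{-1}\omega$ vanishes on $\partial D^+$ by oddness, so each particle satisfies
\begin{equation} \label{2.3}
(\xi',\theta')=\int_\Sigma(\partial_\theta G,-\partial_yG)(\xi-\eta,\theta,\varphi)\,\frac{J(\eta,\varphi)}{J(\xi,\theta)}\,\omega(\eta,\varphi,t)\,d\eta\,d\varphi .
\end{equation}
The leading term here is
\[
\Lambda(\xi,t):=\left|\int_0^\xi\int_0^{\pi/2}\omega(\eta,\varphi,t)\sin2\varphi\,d\varphi\,d\eta\right| .
\]
Note that $\Lambda$ is $1$-Lipschitz in $\xi$, vanishes at $\xi=0$, and is monotone on both half-lines.

The next lemma is a version of the key lemma of \cite{KS} (see also \cite[Lemma 2.1]{ZlaMax}). We include the proof because we need it on all of $D^+$, and because the constant $\frac14$ is essential.

\begin{lemma} \label{L.2.1}
There is a universal $C_0\ge1$ such that each particle in $\Sigma$ satisfies
\[
\xi'=\Lambda(\xi,t)\cos2\theta+B_1,\qquad \theta'=\big(\sgn(\xi)\Lambda(\xi,t)+B_2\big)\sin2\theta,
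\]
with
\[
|B_1|\le C_0,\qquad |B_2|\le\frac14\ln\frac1{\sin2\theta}+C_0 .
\]
By continuity, the claim about $\xi'$ also holds when $\theta\in\{0,\frac\pi2\}$.
\end{lemma}

\begin{proof}
By symmetry we can assume that $\xi\ge0$. Let $y:=\xi-\eta$ and $j:=J(\eta,\varphi)/J(\xi,\theta)$. Then $j\le Ce^{2\xi-2|\eta|}\le Ce^{2|y|}$, and $j=e^{2y}(1+O(e^{-\eta}))$ when $\eta\in[0,\xi]$.

Consider first the part of \eqref{2.3} with $|y|\ge1$. Since $|\sin2n\theta|\le n\sin2\theta$, the terms with $n\ge2$ in \eqref{2.2} contribute $O(e^{-4|y|})$ to $\partial_\theta G$ and $O(e^{-4|y|}\sin2\theta)$ to $\partial_yG$. They therefore contribute $O(1)$ to $B_1$ and $B_2$. The term with $n=1$ yields the integrand
\[
(\cos2\theta,\ \sgn(y)\sin2\theta)\,e^{-2|y|}j\,\omega\sin2\varphi .
\]
The factor $e^{-2|y|}j$ is at most $Ce^{-2|y|}$ for $\eta>\xi$, at most $Ce^{-4|\eta|}$ for $\eta<0$, and equals $1+O(e^{-\eta})$ in between. So this term integrates to $((\Lambda+O(1))\cos2\theta,(\Lambda+O(1))\sin2\theta)$.

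Now let $|y|<1$. We have
\[
N_+-N_-=\sin2\theta\sin2\varphi\ge0,\qquad N_-\ge c\,(y^2+(\theta-\varphi)^2),
\]
and $j=1+O(N_-^{1/2})$ because $\nabla\ln J$ is bounded. Hence $|\partial_\theta G|\le CN_-^{-1/2}$ is integrable, and the bound on $B_1$ follows. Next,
\[
-\frac{\partial_yG}{\sin2\theta}=\frac{\sinh2y\,\sin2\varphi}{8N_+N_-}.
\]
Since $|\sinh2y|\le CN_-^{1/2}$ and $\sin2\varphi\le2\sin(\theta+\varphi)\le2N_+^{1/2}$, replacing $j$ by $1$ changes $B_2$ by at most $C\int N_-^{-1/2}\le C$. The function $\partial_yG$ is odd in $y$ and has one sign for $y>0$. From $0\le\omega\le1$ and $G\ge0$ we thus get
\[
\left|\int_{|y|<1}\partial_yG\ \omega\,d\eta\,d\varphi\right|\le\int_0^{\pi/2}\!\!\int_0^1|\partial_yG|\,dy\,d\varphi\le\int_0^{\pi/2}G(0,\theta,\varphi)\,d\varphi=\frac12\int_0^\theta\ln\cot v\,dv,
\]
where the last equality is verified by differentiating in $\theta$. The right-hand side is invariant under $\theta\mapsto\frac\pi2-\theta$, and it is at most $\frac\theta2(1+\ln\frac1\theta)$ for $\theta\le\frac\pi4$. Division by $\sin2\theta$ finishes the proof.
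\end{proof}

We will measure how close a particle is to $\partial D^+$ by
\[
h:=2|\xi|+\ln\frac1{\sin2\theta}.
\]
The terms with $\Lambda$ cancel in $h'$, so at almost all times we have
\[
h'=2\sgn(\xi)B_1-2B_2\cos2\theta\le\tfrac12h+4C_0 .
\]
We also have $|\xi'|\le|\xi|+C_0$. Therefore, along any particle in $\Sigma$,
\begin{equation} \label{2.4}
(h+8C_0)e^{-t/2}\text{ is non-increasing}\qquad\text{and}\qquad \ln(|\xi|+C_0)\text{ is $1$-Lipschitz in $t$.}
\end{equation}
The discrepancy between the rates $\frac12$ and $1$ in \eqref{2.4} is the source of our improvement.

Finally, as in \cite{KS}, the direction of the flow near $\partial D^+$ is fixed once $\omega_0=1$ on most of $D^+$.

\begin{lemma} \label{L.2.2}
Let $R\ge2$ and assume that
\begin{equation} \label{2.5}
|\{x\in D^+\,:\,\omega_0(x)<1\}|\le\tfrac1{10}(1+\cosh R)^{-2}.
\end{equation}
Then there are $c_0,d_0>0$ such that the following hold for all $t\ge0$.
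\begin{enumerate}
\item[(i)] $\Lambda(\xi,t)\ge R-1$ when $|\xi|\ge R$.
\item[(ii)] $\xi'\ge c_0$ when $\theta=0$, and $\xi'\le-c_0$ when $\theta=\frac\pi2$.
\item[(iii)] On $\{\xi=0\}$ we have $\xi'>0$ when $\theta\le d_0$, and $\xi'<0$ when $\theta\ge\frac\pi2-d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound \eqref{2.5} is preserved in time. So by \eqref{2.1}, the set $\{|\xi|\le R,\ \omega<1\}$ has $d\xi\,d\theta$-measure at most $\frac1{10}$, which gives (i). Next,
\[
\partial_\theta G(y,0,\varphi)=\frac{\sin2\varphi}{4(\sinh^2y+\sin^2\varphi)},\qquad \partial_\theta G(y,\tfrac\pi2,\varphi)=-\frac{\sin2\varphi}{4(\sinh^2y+\cos^2\varphi)}.
\]
In both cases the integrand for $\xi'$ in \eqref{2.3} has one sign. Its size is bounded below, uniformly in $\xi$, on the part of $[-1,1]\times[\frac\pi8,\frac{3\pi}8]$ where $\omega=1$. That part has measure at least $1$, and (ii) follows. Then (iii) follows from (ii) and the uniform continuity of $u$.
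\end{proof}

\section{Proof of Theorem \ref{T.1.1}} \label{S3}

Let $\nu:=\frac9{17}$, and for $\eps\in(0,10^{-3}]$ let
\[
q:=\left(\frac{1+\eps}\nu\right)^{1/(2-15\eps)},\qquad \lambda:=(\nu+3\eps)q,\qquad \gamma_1:=\frac{1-\eps}\lambda .
\]
Since $\gamma_1\to\nu^{-1/2}=\frac{\sqrt{17}}3$ as $\eps\to0$, we can fix $\eps$ so that $\gamma_1>\gamma$. Define $\theta_*\in(0,\frac\pi2)$ by $\cos^2\theta_*=\eps$, so that $\int_0^{\theta_*}\sin2\theta\,d\theta=1-\eps$, and let
\[
\calC:=\{\xi\ge0,\ 0\le\theta\le\theta_*\}.
\]

In $\calC$ we will use the coordinate $X:=\xi-\ln\cos\theta$, which is roughly $\ln\frac2{x_1}$ near the origin. For $X\ge0$ let
\[
m(X,t):=\int_0^{\pi/2}\omega(X+\ln\cos\varphi,\varphi,t)\sin2\varphi\,d\varphi,\qquad \tilde\Lambda(X,t):=\int_0^Xm(v,t)\,dv .
\]
Then $m$ is continuous, $0\le m\le1$, and
\begin{equation} \label{3.1}
|\tilde\Lambda(X,t)-\Lambda(X,t)|\le\int_0^{\pi/2}|\ln\cos\varphi|\sin2\varphi\,d\varphi=\frac12 .
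\end{equation}
When $\xi\ge0$, Lemma \ref{L.2.1} yields
\begin{equation} \label{3.2}
X'=\Lambda(\xi,t)+B_1+2B_2\sin^2\theta ,
\end{equation}
with the last term absent when $\theta=0$. Hence there is $K\ge1$, depending only on $\eps$, such that
\begin{equation} \label{3.3}
0\le X-\xi\le K\quad\text{and}\quad|X'-\tilde\Lambda(X,t)|\le K\qquad\text{in }\calC,
\end{equation}
and such that $h\le2|\xi|+K$ and $|B_2|\le K$ on $\{\theta=\theta_*\}$. Let $R:=K+3+C_0/\eps$. If \eqref{2.5} holds, then Lemmas \ref{L.2.1} and \ref{L.2.2}(i), together with \eqref{3.1} and \eqref{3.3}, show that
\begin{align}
\sgn\theta'&=\sgn\xi&&\text{on }\{|\xi|\ge R,\ \theta=\theta_*\}, \label{3.4}\\
X'&>0&&\text{on }\{\xi\ge R,\ \theta\le\theta_*\}, \label{3.5}\\
\xi'&\le-(1-3\eps)\Lambda(\xi,t)\le-1&&\text{on }\{\xi\ge R,\ \theta\ge\theta_*\}. \label{3.6}
\end{align}

We now choose the initial datum. Pick smooth functions $\omega_b,\phi,\chi$ with values in $[0,1]$ as follows. The function $\omega_b\in C_c^\infty(D^+)$ satisfies \eqref{2.5}. The function $\phi$ is supported in $[1,5]$, is strictly increasing on $[1,2]$, and equals $1$ on $[2,4]$. The function $\chi$ equals $1$ on $[0,\theta_*]$ and vanishes near $\frac\pi2$. Then take
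\begin{equation} \label{3.7}
L>\max\Big\{20K,\ R+K,\ 4K\eps^{-1}\|\phi'\|_{L^\infty},\ \max_{\supp\omega_b}X\Big\},
\end{equation}
and let $\omega_0$ be the odd extension of
\[
\omega_b+\phi(X/L)\chi(\theta).
\]
The two summands have disjoint supports, and both vanish near the diameter. So $\omega_0\in C^\infty(\overline D)$, $\|\omega_0\|_{L^\infty}=1$, and \eqref{2.5} holds. Moreover, $\omega_0=\phi(X/L)$ on $\calC\cap\{X\ge L\}$. The datum in the theorem will be the resulting solution $\omega$ at some later time.

To track the particles in $\calC$, let $Z$ solve
\[
\partial_tZ(t,z)=\tilde\Lambda(Z(t,z),t),\qquad Z(0,z)=z\ge0 .
\]
Then $Z(t,0)=0$ and
\begin{equation} \label{3.8}
\partial_zZ(t,z)=\exp\int_0^tm(Z(\tau,z),\tau)\,d\tau\in[1,e^t].
\end{equation}
Define the {\it label} $\zeta(t)$ of a particle with $X(t)\ge0$ by $Z(t,\zeta(t))=X(t)$. By \eqref{3.3},
\begin{equation} \label{3.9}
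|\zeta'(t)|\le\frac K{\partial_zZ(t,\zeta(t))}\qquad\text{while the particle is in }\calC.
\end{equation}
For $\mu\in(0,1)$, let $z_\mu\in(L,2L)$ solve $\phi(z_\mu/L)=\mu$, and let $I:=[z_{1/2},\frac72L]$. The next lemma replaces the barrier argument of \cite{KS}.

\begin{lemma} \label{L.3.1}
We have $\partial_zZ(t,z)\ge e^{t/4}$ for all $z\in I$ and $t\ge0$. If a particle is in $\calC$ at time $t$ and $\zeta(t)\in I$, then it was in $\calC$ during all of $[0,t]$, and it satisfies $X(0)\ge L$ and $|X(0)-\zeta(t)|\le4K$.
\end{lemma}

\begin{proof}
Let $r(t):=8K(1-e^{-t/4})$ and $I_t:=[z_{1/3}+r(t),4L-r(t)]$. These intervals shrink with $t$, and they all contain $I$ by \eqref{3.7}. Let $t^*$ be the supremum of all $t$ such that $m(Z(\tau,z),\tau)\ge\frac14$ whenever $\tau\le t$ and $z\in I_\tau$. As $m(\cdot,0)\ge\frac{1-\eps}3>\frac14$ on $I_0$, we have $t^*>0$.

Let $t\le t^*$ be finite. Then \eqref{3.8} gives $\partial_zZ(\tau,z)\ge e^{\tau/4}$ for $\tau\le t$ and $z\in I_\tau$. Take a particle that is in $\calC$ at time $t$, with $\zeta(t)\in I_t$, and follow it backwards in time. As long as it is in $\calC$ and $\zeta(\tau)\in I_\tau$, we have $\xi\ge L-K\ge R$, and \eqref{3.9} gives $|\zeta'(\tau)|\le Ke^{-\tau/4}<r'(\tau)$. The first inequality and \eqref{3.4} prevent the particle from leaving $\calC$, and the second one prevents its label from leaving $I_\tau$. So $X(0)=\zeta(0)\in I_0$ and $|\zeta(0)-\zeta(t)|\le4K$.

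In particular, the particle carries vorticity at least $\frac13$. Thus $m(Z(t,z),t)\ge\frac{1-\eps}3>\frac14$ for all $z\in I_t$. By continuity, $t^*=\infty$, and all the claims follow.
\end{proof}

Let $a(t):=Z(t,3L)$ and $b_\mu(t):=Z(t,z_\mu)$. Lemma \ref{L.3.1} and \eqref{3.7} show that for all $t\ge0$ and $\mu\in[\frac12,1)$,
\begin{align}
\omega(\cdot,t)&=1&&\text{on }\calC\cap\{Z(t,\tfrac94L)\le X\le Z(t,\tfrac72L)\}, \label{3.10}\\
\omega(\cdot,t)&\ge\mu-\eps&&\text{on }\calC\cap\{b_\mu(t)\le X\le a(t)\}. \label{3.11}
\end{align}
From \eqref{3.10} we get $m(Z(t,z),t)\ge1-\eps$ for $z\in[\frac94L,\frac72L]$, so \eqref{3.8} yields
\begin{equation} \label{3.12}
e^{(1-\eps)t}+K\le\tfrac34Le^{(1-\eps)t}\le a(t)\le3Le^t .
\end{equation}

To bound $b_\mu$ from above, we must control the vorticity that enters $\calC$ from the outside. The next lemma shows that it is confined to $\xi\le C_1e^{\nu t}$.

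\begin{lemma} \label{L.3.2}
There is $C_1<\infty$ with the following property. If a particle with $\omega>0$ is in $\calC\cap\Sigma$ at time $t$ and $\xi(t)\ge C_1e^{\nu t}$, then it was in $\calC$ during all of $[0,t]$, and $X(0)\ge L$.
\end{lemma}

\begin{proof}
The lines $\{\xi=0\}$ and $\{\theta=\theta_*\}$ cut $\Sigma$ into the four pieces
\begin{align*}
\Sigma_1&:=\{\xi>0,\ \theta<\theta_*\},&\Sigma_2&:=\{\xi>0,\ \theta>\theta_*\},\\
\Sigma_3&:=\{\xi<0,\ \theta>\theta_*\},&\Sigma_4&:=\{\xi<0,\ \theta<\theta_*\}.
\end{align*}
Let $M:=5L+C_0$. We take $C_1>\max\{3M,8C_0\}$ so large that the following hold in $\{h\ge C_1\}$.
\begin{enumerate}
\item[(a)] The support of $\omega_0$ lies in $\Sigma_1\cap\{L\le X\le5L\}$.
\item[(b)] On $\{\theta=\theta_*\}$ we have $|\xi|\ge\frac h3\ge R$.
\item[(c)] Particles cross the two lines transversally, and only in the directions
\[
\Sigma_1\to\Sigma_2\to\Sigma_3\to\Sigma_4\to\Sigma_1 .
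\]
\end{enumerate}
Here (a) is possible because $\supp\omega_0\cap\overline{D^+}$ is compact and meets $\partial D^+$ only in $\{\theta=0,\ L\le\xi\le5L\}$. Claim (b) follows from $h\le2|\xi|+K$, and (c) from \eqref{3.4} and Lemma \ref{L.2.2}(iii).

Consider a particle as in the statement, and let $H:=\xi(t)e^{-t/2}\ge C_1$. Since $h(t)\ge2\xi(t)$, the first claim in \eqref{2.4} yields
\[
h(\tau)\ge2He^{\tau/2}-8C_0\ge He^{\tau/2}\ge C_1\qquad\text{for all }\tau\in[0,t].
\]
So by (a), the particle starts in $\Sigma_1$, with $X(0)\ge L$ and $\xi(0)\le5L$.

Assume that it leaves $\calC$ before time $t$. By (c), it must go through all four pieces to come back. Hence there are $0<t_1<t_2<t_3<t_4<t$ with $\theta(t_1)=\theta(t_3)=\theta_*$ and $\xi(t_2)=\xi(t_4)=0$. Let
\[
g(\tau):=\ln\frac{|\xi(\tau)|+C_0}M,\qquad E:=\ln\frac H{3M}.
\]
The function $g$ is $1$-Lipschitz by \eqref{2.4}, and it is non-positive at $0,t_2,t_4$. By (b) and the definition of $H$, we have $g(\tau)\ge E+\frac\tau2$ for $\tau=t_1,t_3,t$. Therefore
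\[
t_1\ge E+\frac{t_1}2,\qquad t_3-t_1\ge2E+\frac{t_1+t_3}2,\qquad t-t_3\ge2E+\frac{t_3+t}2 .
\]
These give in turn $t_1\ge2E$, $t_3\ge4E+3t_1\ge10E$, and $t\ge4E+3t_3\ge34E$. But then
\[
\xi(t)=3Me^{E+t/2}\le3Me^{9t/17}<C_1e^{\nu t},
\]
a contradiction.
\end{proof}

We can now show that $\Lambda$ is comparable to its largest possible value $\xi$ on a wide range of scales.

\begin{lemma} \label{L.3.3}
If $t$ is large enough and $e^{(\nu+3\eps)t}\le\xi\le a(t)$, then
\[
\Lambda(\xi,t)\ge\left(\frac{\ln\xi}t-6\eps\right)\xi .
\]
\end{lemma}

\begin{proof}
Let $\mu\in[\nu,1)$ and $t\ge0$. Take a particle with $\omega>0$ that is in $\calC\cap\Sigma$ at time $t$, with $C_1e^{\nu t}+K\le X(t)\le b_\mu(t)$. By Lemma \ref{L.3.2}, it was in $\calC$ during $[0,t]$ and carries vorticity $\phi(X(0)/L)$. Either $X(0)\le z_\mu$, or its label equals $z_\mu\in I$ at some time in $[0,t]$. In the latter case, Lemma \ref{L.3.1} gives $X(0)\le z_\mu+4K$. In both cases its vorticity is at most $\mu+\eps$, by \eqref{3.7}.

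It follows that $m(X,t)\le\mu+2\eps$ for $X\in[C_1e^{\nu t}+K,b_\mu(t)]$, and so
\[
b_\mu'(t)=\tilde\Lambda(b_\mu(t),t)\le(C_1+K)e^{\nu t}+(\mu+2\eps)b_\mu(t).
\]
Since $\mu\ge\nu$, Gronwall's lemma yields
\[
b_\mu(t)\le C_2e^{(\mu+2\eps)t},\qquad C_2:=2L+\frac{C_1+K}{2\eps}.
\]

Given $\xi$ and $t$ as in the statement, let $\mu:=\frac{\ln\xi}t-3\eps$. Then $\mu\in[\nu,1)$ for large $t$ by \eqref{3.12}, and $b_\mu(t)\le C_2e^{-\eps t}\xi$. From \eqref{3.11} we have $m(\cdot,t)\ge\mu-2\eps$ on $[b_\mu(t),a(t)]$. So \eqref{3.1} shows that for large $t$,
\[
\Lambda(\xi,t)\ge(\mu-2\eps)(1-C_2e^{-\eps t})\,\xi-\tfrac12\ge(\mu-3\eps)\,\xi .\qedhere
\]
\end{proof}

Next we turn to the stretching along the diameter. For $T\ge0$, let $\xi_T:=a(T)+\ln\cos\theta_*$ and
\[
V_T:=\big\{\xi>a(T)+\ln\cos\min\{\theta,\theta_*\}\big\}\subseteq\overline{D^+}.
\]
From now on, open sets and boundaries are taken relative to $\overline{D^+}$, and the origin has $\xi=\infty$. So $V_T$ is an open neighborhood of the origin. By \eqref{2.1} and \eqref{3.12},
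\begin{equation} \label{3.13}
|V_T|\le w_T^2,\qquad\text{where}\quad w_T:=\sqrt\pi\,e^{-\xi_T}\quad\text{and}\quad \xi_T\ge e^{(1-\eps)T}.
\end{equation}
The boundary of $V_T$ consists of two arcs. On $\{X=a(T),\ \theta\le\theta_*\}$ we have $\omega(\cdot,T)=1$ by \eqref{3.10}. The other arc is $\{\xi=\xi_T,\ \theta\ge\theta_*\}$, and the particles that lie on it at time $T$ will be called {\it lid particles}.

Let $T$ be large. By \eqref{3.4} and \eqref{3.6}, a lid particle has $\theta\ge\theta_*$ and $\xi'\le-1$ from time $T$ until it reaches $\{\xi=R\}$. In particular, it has $\xi\le a(t)$ during this period. Let $\sigma:=\ln\xi$, so that $(1-\eps)T\le\sigma(T)\le(1+\eps)T$ by \eqref{3.12}. As long as $\sigma\ge(\nu+3\eps)t$, Lemma \ref{L.3.3}, \eqref{3.6}, and $\nu>\frac12$ give
\begin{equation} \label{3.14}
\sigma'\le-(1-3\eps)\left(\frac\sigma t-6\eps\right)\le-(1-15\eps)\frac\sigma t\le-\frac12 .
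\end{equation}
If $t_1>T$ is the first time when $\sigma(t_1)=(\nu+3\eps)t_1$, then integrating \eqref{3.14} yields
\[
\nu t_1\le\sigma(t_1)\le(1+\eps)\,T\left(\frac T{t_1}\right)^{1-15\eps}.
\]
Hence $t_1\le qT$ and $\xi(t_1)\le e^{\lambda T}$. Using $\xi'\le-1$ after time $t_1$, we conclude that for all large $T$,
\begin{equation} \label{3.15}
\text{each lid particle reaches $\{\xi=R\}$ by time $2e^{\lambda T}$.}
\end{equation}

The following lemma is the area argument of \cite{ZlaMerge}, adapted to our setting.

\begin{lemma} \label{L.3.4}
Let $t\ge T$ and $R\le\rho<\xi_T$, and assume that each lid particle reaches $\{\xi=\rho\}$ during $[T,t]$. Then there is an open set $W$ with $|W|\le w_T^2$ that contains all the points of the diameter with $\xi>\rho$, and such that $\omega(\cdot,t)=1$ on $\partial W\cap\{\xi>\rho\}$.
\end{lemma}

\begin{proof}
Let $W$ be the set of positions at time $t$ of those particles that are in $V_T$ at time $T$ and satisfy $\xi>\rho$ during $[T,t]$. This set is open, and $|W|\le|V_T|\le w_T^2$. Particles on the diameter keep their order and have decreasing $\xi$, and one of them is a lid particle. So $W$ contains all the points of the diameter with $\xi>\rho$.

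Consider a particle that lies in $\partial W\cap\{\xi>\rho\}$ at time $t$. It is in $\overline{V_T}$ at time $T$, and has $\xi\ge\rho$ during $[T,t]$. By \eqref{3.4}, it cannot enter $\{\theta<\theta_*\}$ from $\{\theta\ge\theta_*\}$ during this time. While $\theta<\theta_*$, it has $X\ge a(T)$ by \eqref{3.5}, and hence $\xi\ge\xi_T>\rho$. Once $\theta\ge\theta_*$, its $\xi$ decreases to $\xi(t)>\rho$ by \eqref{3.6}. So in fact $\xi>\rho$ during $[T,t]$, and this is not a lid particle. As it is not in $W$ at time $t$, it must be on $\partial V_T$ at time $T$. It therefore carries vorticity $1$.
\end{proof}

We can now finish the proof of Theorem \ref{T.1.1}. By Lemma \ref{L.2.2}(ii), there is $S$ such that for any $t\ge0$, all the particles that lie on $\{0\}\times[0,\delta]$ at time $t+S$ have $\xi\ge R+1$ at time $t$. The backward flow maps over time intervals of length $S$ are equicontinuous because $u$ is uniformly log-Lipschitz. So there is $r_0>0$, independent of $t$, such that all the particles that lie in
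\[
Q:=\overline{D^+}\cap([0,r_0]\times[0,\delta])
\]
at time $t+S$ have $\xi>R$ at time $t$.

Given a large $t$, define $T$ by $t=2e^{\lambda T}$. By \eqref{3.15}, Lemma \ref{L.3.4} applies with $\rho=R$. Let $U$ be the image of the resulting set $W$ under the flow from time $t$ to time $t+S$. Then $U$ is open and contains $\{0\}\times[0,\delta]$, we have $|U|\le w_T^2$, and $\omega(\cdot,t+S)=1$ on $\partial U\cap Q$.

If $t$ is large and $\beta\in(w_T^2,\delta)$, then the segment $[0,w_T)\times\{\beta\}$ lies in $Q$. Either it is contained in $U$, or it meets $\partial U$ at a point $(\alpha,\beta)$ with $\alpha>0$. By Fubini's theorem, the former happens for a set of $\beta$ of measure at most $w_T$. Therefore
\begin{equation} \label{3.16}
\big|\big\{\beta\in(0,\delta)\,:\,\omega(\alpha,\beta,t+S)=1\text{ for some }\alpha\in(0,w_T)\big\}\big|\ge\delta-2w_T,
\end{equation}
and \eqref{3.13} shows that
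\[
w_T\le\sqrt\pi\exp\big(-e^{(1-\eps)T}\big)=\sqrt\pi\exp\big(-(t/2)^{\gamma_1}\big).
\]

Pick $\gamma_2\in(\gamma,\gamma_1)$ and return to physical time. We have proved that the estimate in the theorem holds for all large $t$, with $t^{\gamma_2}$ in place of $A(1+t)^\gamma$. If $T_1$ is large enough, then $(t+T_1)^{\gamma_2}\ge A(1+t)^\gamma$ for all $t\ge0$. So the theorem holds with the initial datum $\omega(\cdot,T_1)$.

\section{Proof of Theorem \ref{T.1.2}} \label{S4}

The claim is not affected by time shifts, so we consider the solution from Section \ref{S3}, in the time unit from Section \ref{S2}. We then need to show that the $\liminf$ is at least $1$. We first improve \eqref{3.12}, using the idea from \cite{ZlaMax} that the region where $\omega=1$ asymptotically fills all angles.

\begin{lemma} \label{L.4.1}
We have $\lim_{t\to\infty}t^{-1}\ln a(t)=1$.
\end{lemma}

\begin{proof}
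Fix $\theta_1\in(\theta_*,\frac\pi2)$. By Lemma \ref{L.2.1} and \eqref{3.2}, there is $K_1$ such that $X-\xi$, $|B_2|$, and $|X'-\tilde\Lambda(X,t)|$ are at most $K_1$ on $\{\xi\ge0,\ \theta_*\le\theta\le\theta_1\}$. Consider any particle that has $\theta\in[\theta_*,\theta_1]$ and label in $[\frac52L-1,3L+1]$ at some time $\tau$. By Lemma \ref{L.3.1} and \eqref{3.10}, it satisfies
\[
X\ge\tilde\Lambda(X,\tau)\ge(1-\eps)\big(X-Z(\tau,\tfrac94L)\big)\ge(1-\eps)e^{\tau/4}.
\]
Hence there is $\tau_1$ such that if $\tau\ge\tau_1$, then this particle has $\xi\ge0$, $\theta'\ge2$, and $|\zeta'|\le K_1e^{-\tau/4}\le1$.

It follows that a particle with $\theta\in[\theta_*,\theta_1]$ and label in $[\frac52L,3L]$ at a time $t\ge\tau_1+1$ was in $\calC$ at some time in $[t-1,t]$, with label in $[\frac52L-1,3L+1]$. So it carries vorticity $1$ by \eqref{3.10}. Thus $m(Z(t,z),t)\ge\sin^2\theta_1$ for all $z\in[\frac52L,3L]$ and $t\ge\tau_1+1$. Now \eqref{3.8} gives $\liminf_{t\to\infty}t^{-1}\ln a(t)\ge\sin^2\theta_1$. We let $\theta_1\to\frac\pi2$, and use \eqref{3.12} for the upper bound.
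\end{proof}

By Sobolev embeddings, it suffices to consider $\frac1p<s<1$. (When $p=1$, first embed $W^{s,1}(D)$ into $W^{1,\tilde p}(D)$ for some $\tilde p>1$.) Fix $S>0$ with $e^{-S/2}\le\frac{sp-1}2$. For large $T$, let
\[
\rho:=e^{-S/2}\xi_T\qquad\text{and}\qquad\ell:=e^{-\rho}.
\]
Then $\ln\rho\ge(\nu+3\eps)(T+S)$ by \eqref{3.13}, so \eqref{3.14} shows that each lid particle reaches $\{\xi=\rho\}$ by time $T+S$. Hence Lemma \ref{L.3.4} applies with $t=T+S$.

By \eqref{2.1}, the set $\{\xi>\rho\}$ contains $\overline{D^+}\cap B_\ell(0)$. We also have $w_T\le\frac\ell8$ for large $T$. The argument leading to \eqref{3.16} therefore provides a set of $\beta\in(\frac\ell4,\frac\ell2)$, of measure at least $\frac\ell8$, for which
\[
\omega(0,\beta,T+S)=0\qquad\text{and}\qquad\omega(\alpha,\beta,T+S)=1\quad\text{for some }\alpha\in(0,w_T).
\]

Let $f$ be the image of $\omega(\cdot,T+S)$ under a fixed bounded extension operator $W^{s,p}(D)\to W^{s,p}(\bbR^2)$. The embedding $W^{s,p}(\bbR)\subseteq C^{s-1/p}(\bbR)$ gives $\|f(\cdot,\beta)\|_{W^{s,p}(\bbR)}^p\ge c\,w_T^{1-sp}$ for almost every such $\beta$. We also have the Fubini property
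\[
\int_\bbR\|f(\cdot,\beta)\|_{W^{s,p}(\bbR)}^p\,d\beta\le C\|f\|_{W^{s,p}(\bbR^2)}^p
\]
(see \cite[Section 2.5.13]{Tri}). So, with constants independent of $T$,
\[
\|\omega(\cdot,T+S)\|_{W^{s,p}(D)}^p\ge c\,\ell\,w_T^{1-sp}\ge c'\exp\left(\frac{sp-1}2\,\xi_T\right).
\]
Since $T^{-1}\ln\xi_T\to1$ by Lemma \ref{L.4.1}, the proof is finished.

\end{document}
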